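\documentclass[12pt]{amsart}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{question}[thm]{Question}

\newcommand{\Zb}{\mathbb{Z}}
\newcommand{\Qb}{\mathbb{Q}}
\newcommand{\Rb}{\mathbb{R}}
\newcommand{\Cb}{\mathbb{C}}
\newcommand{\Vb}{\mathbb{V}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\Ec}{\mathcal{E}}
\newcommand{\Qc}{\mathcal{Q}}
\newcommand{\Mc}{\mathcal{M}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\CH}{\mathrm{CH}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\disc}{\operatorname{disc}}
\newcommand{\Res}{\operatorname{Res}}
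\renewcommand{\Im}{\operatorname{Im}}

\begin{document}
\title{Magnetic Modular Forms and Christol's Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove Christol's conjecture for the primitives of the magnetic modular forms attached to Heegner points, in every level and every even weight at least 4: expanded in $1/j$, they are diagonals of rational functions. In level one and weight at most 10, we determine all meromorphic cusp forms whose primitives are diagonals.
\end{abstract}

\maketitle

\section{Introduction.}
Let $\sum a_{n_0, \dots, n_\nu} x_0^{n_0} \cdots x_\nu^{n_\nu}$ be the Taylor expansion of a rational function that is regular at the origin. The series
$$
P(t) = \sum_{n \ge 0} a_{n, \dots, n} t^n
$$
is called a \textit{diagonal}. It is holomorphic near $0$ and \textit{holonomic}, i.e., it satisfies a linear differential equation with polynomial coefficients. If the function is defined over $\Qb$, then $P$ is also \textit{globally bounded}, i.e., it is convergent and $A \cdot P(Bt) \in \Zb[[t]]$ for some positive integers $A, B$. Christol conjectured the converse.

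\begin{conj}[\cite{Christol90}]
\label{conj:main}
Every holonomic, globally bounded series in $\Qb[[t]]$ is a diagonal.
\end{conj}

The conjecture has mostly been tested on hypergeometric series \cite{AKM, BY} and on periods from physics \cite{BBCHM}. Modular forms provide test cases of another kind. Let $f(\tau) = \sum_{n \ge 1} c_f(n) q^n$, $q := e^{2\pi i \tau}$, be a \textit{meromorphic cusp form} of weight $2k \ge 4$ on $\Gamma_0(N)$, so $f$ vanishes at the cusps but may have poles in the upper half-plane $\Hc$. Set $t := 1/j(\tau)$ and $\varpi := E_4^{1/4} \in 1 + t\Zb[[t]]$. For $1 \le \ell \le k-1$, we consider the primitive
\begin{equation}
\label{eq:P}
P_\ell(f) := \varpi^{\ell-1} \sum_{n \ge 1} \frac{c_f(n)}{n^\ell} q^n \in \Cb[[t]].
\end{equation}
It is always holonomic, because $\varpi$ and $\tau\varpi$ are holonomic in $t$ and the differential $\varpi^{2-2k} f d\tau$ is algebraic. Usually the denominators $n^\ell$ prevent it from being globally bounded. Forms for which they cancel are called \textit{magnetic}, after an example of Broadhurst and Zudilin \cite{BZ}.

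In \cite{PZ}, Pa\c{s}ol and Zudilin used the Shimura--Borcherds lift and Hecke operators in half-integral weight to show that
\begin{equation}
\label{eq:PZ}
P_1\left(\frac{\Delta}{E_4^2}\right),\quad P_1\left(\frac{E_4\Delta}{E_6^2}\right),\quad P_1\left(\frac{E_6\Delta}{E_4^3}\right),\quad P_2\left(\frac{E_6\Delta}{E_4^3}\right)
\end{equation}
have integral coefficients. In \cite{LS}, L\"obrich and Schwagenscheidt obtained magnetic forms with poles at CM points of arbitrary discriminant. More examples appear in \cite{BDM, Zhang}. These proofs of integrality rest on congruences and produce no rational function. In this note, we will show that the resulting series are diagonals.

We begin with the forms attached to Heegner points. Fix a fundamental discriminant $D$, possibly $1$, and $\rho \bmod 2N$ with $\rho^2 \equiv D \bmod 4N$. For $\mu \bmod 2N$ and $d \equiv \mu^2 \bmod 4N$ with $dD < 0$, let $\Qc_{d, \mu}$ be the set of $Q = aX^2 + bX + c \in \Zb[X]$ with $N \mid a$, $b \equiv \rho\mu \bmod 2N$ and $b^2 - 4ac = dD$. With $\chi_D$ the genus character of \cite{GKZ}, the sum
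\begin{equation}
\label{eq:fd}
f_{d, \mu}(\tau) := |d|^{k - 1/2} \sum_{Q \in \Qc_{d, \mu}} \frac{\sgn(a) \chi_D(Q)}{Q(\tau)^k}
\end{equation}
is a meromorphic cusp form of weight $2k$ on $\Gamma_0(N)$. Let $S_{k+1/2}$ be the space of vector-valued cusp forms $g = (\sum_d c_g(d, \mu) q^{|d|/4N})_\mu$ of weight $k + 1/2$ for the representation of the theta series $(\sum_{n \equiv \mu \, (2N)} q^{n^2/4N})_\mu$ if $D < 0$, and for its dual if $D > 0$. We call a finitely supported function $\lambda(d, \mu)$ a \textit{relation} if
$$
\sum_{d, \mu} \lambda(d, \mu) c_g(d, \mu) = 0 \text{ for all } g \in S_{k+1/2}.
$$
The principal parts of weakly holomorphic forms of weight $3/2-k$ are relations, and the relations have finite codimension among all $\lambda$.

\begin{thm}
\label{thm:Heegner}
Let $N \ge 1$ and $k \ge 2$, let $\lambda$ be a relation, and put $f := \sum_{d, \mu} \lambda(d, \mu) f_{d, \mu}$. Then $P_\ell(f)$ is a diagonal for every $1 \le \ell \le k-1$.
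\end{thm}

\begin{rmk}
We work over $\Cb$ throughout. A diagonal with rational coefficients is the diagonal of a rational function over $\Qb$ (see section \ref{subsec:diag}).
\end{rmk}

Theorem \ref{thm:Heegner} uses the modularity of Heegner cycles in Chow groups, proved by Du in the recent preprint \cite{Du}. In small weight we do not need it, and we can treat arbitrary poles. For $\tau_0 \in \Hc$, define the polynomial
\begin{equation}
\label{eq:R}
R_f(\tau_0) := \Res_{\tau = \tau_0} f(\tau) (X - \tau)^{2k-2} d\tau \in \Cb[X],
\end{equation}
and consider the following condition.
\begin{enumerate}
\item[$(*)_\ell$] Whenever $R_f(\tau_0) \ne 0$, the point $\tau_0$ is a root of a quadratic polynomial $Q \in \Zb[X]$, and $Q^\ell$ divides $R_f(\tau_0)$.
\end{enumerate}

\begin{thm}
\label{thm:iff}
Let $f$ be a meromorphic cusp form of weight $2k$ on $\Gamma_0(N)$ and $1 \le \ell \le k-1$. If $P_\ell(f)$ is a diagonal, then $f$ satisfies $(*)_\ell$. When $N = 1$ and $2k \le 10$, the series $P_\ell(f)$ is a diagonal if and only if $f$ satisfies $(*)_\ell$. In particular, the four series in \eqref{eq:PZ} are diagonals.
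\end{thm}

To produce the rational functions, we view $f$ as a differential form on a Kuga--Sato variety. A rational equivalence forces its class to be supported in codimension $\ell$, in the manner of Bloch and Srinivas \cite{BS}. After integrating out $\ell - 1$ elliptic curves, the series $P_\ell(f)$ becomes the integral of a rational form over a small torus. Such integrals were related to diagonals by Deligne \cite{Deligne84} and Christol \cite{Christol85}. The link between the forms \eqref{eq:fd} and higher Chow cycles goes back to Mellit \cite{Mellit} (see also \cite{ABS, BF}). For the necessity of $(*)_\ell$, we use limit mixed Hodge structures, which Harder and Kramer-Miller have applied to diagonals in \cite{HK}.

We do not prove Conjecture \ref{conj:main} in general. For the series \eqref{eq:P} of level one and weight at most 10, Theorem \ref{thm:iff} shows that it is equivalent to a positive answer to the following question, which refines a conjecture of B\"onisch, Duhr and Maggio \cite{BDM}.

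\begin{question}
If $f$ has rational coefficients and $P_\ell(f)$ is globally bounded, must $f$ satisfy $(*)_\ell$?
\end{question}

In section \ref{sec:prelim}, we collect facts about diagonals and Kuga--Sato varieties, and give a geometric criterion for $P_\ell(f)$ to be a diagonal. In section \ref{sec:3}, we prove Theorems \ref{thm:Heegner} and \ref{thm:iff} and write out some examples.

\section{Preliminaries.}
\label{sec:prelim}

\subsection{Diagonals.}
\label{subsec:diag}
Substituting $x_0 x_{\nu+1}$ for $x_0$ does not change a diagonal, so diagonals form a vector space. Suppose the diagonal of $A/B$, with $B(0) = 1$, lies in $\Qb[[t]]$. The coefficients of $A$ and $B$ generate a $\Qb$-algebra of finite type, which has a homomorphism to a number field. Applying it and averaging over the conjugates gives a rational function over $\Qb$ with the same diagonal.

\begin{lemma}
\label{lemma:ray}
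Let $H = \sum_\beta H_\beta z^\beta$ be an algebraic power series in $z_1, \dots, z_s$ divided by a monomial, and let $m \in \Zb_{>0}^s$. Then $\sum_{n \ge 0} H_{nm} t^n$ is a diagonal.
\end{lemma}

\begin{proof}
Algebraic power series are stable under $G \mapsto (G - G|_{z_h = 0})/z_h$. Hence the part of $H$ with $\beta \ge 0$ is algebraic. Averaging over roots of unity shows that $\sum_{\beta \ge 0} H_{(m_1\beta_1, \dots, m_s\beta_s)} z^\beta$ is algebraic as well. By \cite[Theorem 6.2]{DL}, the diagonal of an algebraic power series is the diagonal of a rational function.
\end{proof}

\subsection{Kuga--Sato Varieties.}
\label{subsec:KS}
Put $r := 2k-2$. Let $\Gamma$ be $\Gamma(M)$ or $\Gamma_1(M)$ for a multiple $M \ge 5$ of $N$. Let $\Ec \to Y := \Gamma \backslash \Hc$ be the universal elliptic curve, with fibers $E_\tau = \Cb/(\Zb + \Zb\tau)$, and $\Ec^n$ its $n$-th fiber power. We choose a finite set $\Sigma \subset Y$ containing the poles of $f$, and write $Y_\circ := Y \setminus \Sigma$ and $\Ec^n_\circ$ for the part of $\Ec^n$ over $Y_\circ$.

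Let $\Vb_n$ be the variation of Hodge structure with fibers $\Sym^n H^1(E_\tau, \Qb)$. We identify its complexification with the polynomials in $X$ of degree at most $n$, in such a way that $[dz]^n = (X - \tau)^n$. The group $\{\pm 1\}^r \rtimes S_r$ acts on $\Ec^r$. Let $\varepsilon$ be the projector for the character that is $-1$ on each transposition and on each change of one sign. Then $\varepsilon H^*(E_\tau^r) = \Sym^r H^1(E_\tau)$ and $\varepsilon H^{r+1}(\Ec^r_\circ) = H^1(Y_\circ, \Vb_r)$. There is an exact sequence of mixed Hodge structures
\begin{equation}
\label{eq:Gysin}
0 \to H^1(Y, \Vb_r) \to H^1(Y_\circ, \Vb_r) \xrightarrow{\Res} \bigoplus_{y \in \Sigma} \Vb_{r, y}(-1).
\end{equation}
The parabolic cohomology $H^1_{\mathrm{par}} \subset H^1(Y, \Vb_r)$ has Hodge types $(2k-1, 0)$ and $(0, 2k-1)$, given by cusp forms and their conjugates. The quotient has weight $4k - 2 > 2k$ (see \cite{Scholl, Zucker}). Therefore
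\begin{equation}
\label{eq:par}
W_{2k} H^1(Y_\circ, \Vb_r) \cap \ker(\Res) = H^1_{\mathrm{par}}.
\end{equation}

The algebraic form $\Omega_f := f(\tau)\, d\tau \wedge dz_1 \wedge \dots \wedge dz_r$ on $\Ec^r_\circ$ defines a class $[f] \in H^1(Y_\circ, \Vb_r)_\Cb$ with residues \eqref{eq:R}. Since $f$ vanishes at the cusps, $\Omega_f$ is square integrable near them. So on a smooth compactification of $\Ec^r$, it has poles only along the smooth divisor over $\Sigma$. It follows that
\begin{equation}
\label{eq:WF}
[f] \in W_{2k}, \qquad [f] \in F^k \text{ if the poles of $f$ have order at most } k,
\end{equation}
the second by the comparison of the Hodge and pole order filtrations \cite[3.1.11]{HodgeII}.

We say that $f$ has \textit{coniveau at least $\ell$} if, for some $\Gamma$ and $\Sigma$, the class of $\Omega_f$ vanishes on the complement of a closed subset of $\Ec^r_\circ$ of codimension at least $\ell$. By taking traces, we can always pass from $\Gamma(M)$ to $\Gamma_1(M)$.

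Now let $Q = aX^2 + bX + c \in \Zb[X]$ have negative discriminant and root $\tau_Q \in \Hc$. The number $\sgn(a)\, i |\disc Q|^{1/2}$ is an endomorphism of $E_{\tau_Q}$, whose graph we denote by $C_Q \subset E_{\tau_Q}^2$. The component of $[C_Q]$ in $H^1 \otimes H^1$ is $a(dz_1 \wedge d\bar z_2 + d\bar z_1 \wedge dz_2)$. Hence for $R'$ of degree at most $r - 2\ell$, we have
\begin{equation}
\label{eq:graph}
\varepsilon\big([C_Q]^{\times \ell} \times R'\big) = (2Q)^\ell R'.
\end{equation}
We will also need the formula
\begin{equation}
\label{eq:resQ}
2\pi i \Res_{\tau = \tau_Q} \sgn(a) |\disc Q|^{k-1/2} \frac{(X - \tau)^r}{Q(\tau)^k} d\tau = \kappa_k Q(X)^{k-1},
\end{equation}
where $\kappa_k > 0$ only depends on $k$. By homogeneity and $\SL_2(\Rb)$-equivariance, it suffices to check this for $Q = X^2 + 1$. The left side is then invariant under $\mathrm{SO}(2)$, hence a multiple of $Q^{k-1}$, and its leading coefficient is $2^{2k-1}\int_\Rb (x^2+1)^{-k} dx$.

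\subsection{Periods over Vanishing Tori.}
In this subsection $\Gamma = \Gamma_1(M)$, so that $t$ is a local parameter at the cusp $\infty$. Let $K \subset \Cb((t))$ be the field of Laurent series that are algebraic over $\Cb(t)$. It contains $\Cb(Y)$, and its elements converge. The quotient of $\varpi$ by a non-zero modular form of weight one on $\Gamma$ lies in $K$. So $\omega := 2\pi i \varpi\, dz$ is a differential on $\Ec_K$, with Weierstrass model
\begin{equation}
\label{eq:model}
y^2 = 4x^3 - \frac{x}{12} + \frac{\sqrt{1 - 1728t}}{216}, \qquad \omega = \frac{dx}{y}.
\end{equation}
Let $\alpha \in H_1(E_\tau)$ be the class of the segment $[0, 1]$.

\begin{lemma}
\label{lemma:torus}
Let $U \subset \Ec_K^n$ be a dense open subset and $\eta$ a regular $n$-form on $U$. For small $t \ne 0$, there is a continuous family of $n$-cycles $\gamma_t \subset U_t$, homologous to $\alpha^{\times n}$ in $E_\tau^n$, such that $\int_{\gamma_t} \eta$ is a Laurent series in $t$ whose power series part is a diagonal.
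\end{lemma}

\begin{proof}
Put $s := x - 1/12$, $u := s\sqrt{1+4s} + y$ and $v' := s\sqrt{1+4s} - y$. Then \eqref{eq:model} reads
$$
uv' = (1 - \sqrt{1-1728t})/216 = 4t + O(t^2).
$$
After multiplying $v'$ by an invertible algebraic power series in $uv'$, we get coordinates $u, v$ with $uv = t$. Both $x$ and $y$ are algebraic power series in $u, v$, and so is the function $g$ with $\omega = g\, du/u$. It satisfies $g(0,0) = 1$. The period of $\omega$ over a small circle $|u| = \text{const}$ is thus $2\pi i(1 + O(t))$, and this circle has class $\alpha$.

Write $\eta = (A/B)\, \omega_1 \wedge \dots \wedge \omega_n$, where $A, B$ are polynomials in the $x_h, y_h$ over $K \cap \Cb[[t]]$ and the non-empty set $\{B \ne 0\}$ is contained in $U$. Substitute
$$
u_h = w_1 \cdots w_h, \qquad v_h = w_{h+1} \cdots w_{n+1}, \qquad t = w_1 \cdots w_{n+1}.
$$
This is an open embedding where $t \neq 0$, so $B$ becomes a non-zero algebraic power series in $w$. Let $w^\beta$ be its lexicographically smallest monomial. Finitely many of its monomials generate the same ideal as all of them. Therefore, if we put
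$$
w_{n+1} = \zeta_{n+1}, \qquad w_h = \zeta_h w_{h+1}^L \quad (h \le n)
$$
with $L$ large, then $w^\beta$ divides every monomial of $B$ in $\Cb[\zeta]$. So $B$ is a monomial in $\zeta$ times a unit, and $H := (A/B) \prod_h g(u_h, v_h)$ is an algebraic power series in $\zeta$ divided by a monomial. Moreover $t = \zeta^m$ with $m_1 = 1$ and all $m_h > 0$.

Let $\gamma_t$ be the torus $\zeta^m = t$, $|\zeta_2| = \dots = |\zeta_{n+1}| = \delta$, where $\delta$ is small and $|t|$ is much smaller. It avoids $B = 0$. Both $(t, u_1, \dots, u_n)$ and $(t, \zeta_2, \dots, \zeta_{n+1})$ are bases of the group of Laurent monomials in $\zeta$. Hence $\gamma_t$ is a product of circles $|u_h| = \text{const}$, and with the product orientation we have
$$
\int_{\gamma_t} \eta = (2\pi i)^n \sum_{b \in \Zb} H_{bm} t^b.
$$
Now apply Lemma \ref{lemma:ray}.
\end{proof}

Taking $\eta = \omega_1 \wedge \dots \wedge \omega_n$ shows that $\varpi^n$ is a diagonal for every $n \ge 0$.

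\begin{prop}
\label{prop:criterion}
Let $1 \le \ell \le k-1$. If $f$ has coniveau at least $\ell$, then $P_\ell(f)$ is a diagonal.
\end{prop}

\begin{proof}
Put $m := \ell - 1$ and $n := r - m$. The class of $\Omega_f$ vanishes outside a closed set of dimension at most $r + 1 - \ell = n$. The image of this set under the projection $\Ec^r_\circ \to \Ec^n_\circ$ is not dense, because $\dim \Ec^n_\circ = n+1$. Let $U \subset \Ec^n_\circ$ be a dense affine open subset that avoids it. Then $\Omega_f$ has trivial class on $V := U \times_{Y_\circ} \Ec_\circ^m$. After enlarging $\Sigma$, we can assume that the relative de Rham cohomology of $U/Y_\circ$ is locally free and compatible with base change.

Since $Y_\circ$ is an affine curve, the Leray spectral sequence embeds the cokernel of the Gauss--Manin connection $\nabla$ on $H^r_{\mathrm{dR}}(V/Y_\circ)$ into $H^{r+1}_{\mathrm{dR}}(V)$. So $f d\tau \otimes [dz_1 \wedge \dots \wedge dz_r] = \nabla \xi$ for an algebraic section $\xi$. The K\"unneth projectors are horizontal, and we can take
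$$
\xi \in H^n_{\mathrm{dR}}(U/Y_\circ) \otimes H^1_{\mathrm{dR}}(\Ec_\circ/Y_\circ)^{\otimes m}.
$$
Pair each of the last $m$ factors with $\omega$ by the cup product $\langle \cdot, \cdot \rangle$. This gives a class in $H^n_{\mathrm{dR}}(U_K/K)$, which is represented by a regular $n$-form $\eta$ as $U_K$ is affine.

Let $\gamma_t$ be the cycles from Lemma \ref{lemma:torus}. For large $\Im \tau$, the function $I(\tau) := \int_{\gamma_t} \xi$ takes values in $H^1(E_\tau, \Cb)^{\otimes m}$. Since $\gamma_t$ is homologous to $\alpha^{\times n}$, it satisfies $I'(\tau) = f(\tau) (X - \tau)^{\otimes m}$. We have $\langle X - w, X - \tau \rangle = \pm(\tau - w)$, and so
$$
\int_{\gamma_t} \eta = \pm (2\pi i \varpi)^m \left( \int_{i\infty}^\tau f(w) (\tau - w)^m dw + B(\tau) \right)
$$
for a polynomial $B$. The integral on the right is $m!\, (2\pi i)^{-\ell} \sum_{b \ge 1} c_f(b) b^{-\ell} q^b$. The left side is a Laurent series in $t$. Hence $B$ is periodic, and thus constant. So the left side is a power series, and a diagonal by Lemma \ref{lemma:torus}. Therefore $P_\ell(f)$ is a linear combination of this diagonal and $\varpi^m$.
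\end{proof}

\section{Cycles, Residues and Hodge Structures.}
\label{sec:3}
From now on $\Gamma = \Gamma(M)$, and Chow groups have complex coefficients. We will verify the hypothesis of Prop.\ \ref{prop:criterion} through the following lemma.

\begin{lemma}
\label{lemma:support}
Let $T$ be a smooth, connected projective variety. For $y \in \Sigma$, let $Z_y$ be an $e$-dimensional cycle on $T \times E_y^r$, and suppose $\sum_y Z_y = 0$ in $\CH_e(T \times \Ec^r)$. Put $s := \dim T + r + 1 - e$. Then there is a class in $H^{2s-1}(T \times \Ec^r_\circ, \Cb)$ that lies in $W_{2s} \cap F^s \cap \overline{F}^s$, has residues $[Z_y]$, and vanishes outside a closed subset of dimension at most $e+1$.
\end{lemma}

\begin{proof}
By the localization sequence \cite{Bloch}, the tuple $(Z_y)$ is the boundary of an element of the higher Chow group $\CH^s(T \times \Ec^r_\circ, 1)$. Such an element is given by rational functions on finitely many subvarieties of dimension $e+1$, and restricts to zero on their complement. The cycle class map sends $\CH^s(\cdot, 1)$ to the span of the rational classes in $H^{2s-1} \cap W_{2s} \cap F^s$, and commutes with restrictions and boundary maps \cite[\S 8]{Jannsen}.
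\end{proof}

\subsection{Heegner Cycles.}
Let $Z_Q := \varepsilon (C_Q^{k-1})$, a cycle of dimension $k-1$ in the fiber of $\Ec^r$ over $\tau_Q$, and put
$$
Z(d, \mu) := \sum_{Q \in \Gamma \backslash \Qc_{d, \mu}} \chi_D(Q) Z_Q.
$$

\begin{thm}[Du {\cite[Theorem 1.2]{Du}}]
\label{thm:Du}
If $\lambda$ is a relation, then $\sum_{d, \mu} \lambda(d, \mu) Z(d, \mu) = 0$ in $\CH^k(\Ec^r)$.
\end{thm}

Du states that the generating series of these cycles on the compactified Kuga--Sato variety is a cusp form, and we have restricted to $\Ec^r$. He scales $Z_Q$ to have self-intersection $\pm 1$ in its fiber and then multiplies by $(|d|/4N)^{(k-1)/2}$. By \eqref{eq:graph}, the self-intersection of $Z_Q$ is a constant times $|dD|^{k-1}$, so the two normalizations differ by a factor independent of $d$ and $\mu$.

The next lemma is known from the theory of higher Green's functions \cite{Mellit, ABS}. We include a proof.

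\begin{lemma}
\label{lemma:real}
Let $f_0(\tau) := \sum_Q Q(\tau)^{-k}$, where $Q$ runs over one $\Gamma$-orbit of integral quadratic polynomials of negative discriminant. Then the class $[f_0]$ is real.
\end{lemma}

\begin{proof}
The form $\psi_Q := Q(\tau)^{-k} (X - \tau)^r d\tau$ is holomorphic and real along $\mathbb{P}^1(\Rb)$. Its integral around $\tau_Q$ is real by \eqref{eq:resQ}. So for $\tau \ne \tau_Q$, the polynomial $G_Q(\tau) := \Im \int_x^\tau \psi_Q$ depends neither on $x \in \mathbb{P}^1(\Rb)$ nor on the path. It is therefore equivariant in $(Q, \tau)$ under $\SL_2(\Rb)$.

Suppose $\tau = i$ and $\tau_Q = iy$ with $y \ge 2$. Then $|Q| \gg y$ on the segment from $0$ to $i$, and $G_Q(i) = O(y^{-k})$. By equivariance, $G_Q(\tau) = O(e^{-k \operatorname{dist}(\tau, \tau_Q)})$ for $\tau$ in a compact set and all but finitely many $Q$ in the orbit. As $k \ge 2$, the series of harmonic functions $G := \sum_Q G_Q$ converges locally uniformly. It defines a smooth section of $\Vb_r \otimes \Rb$ over $Y_\circ$ with $dG = \Im \sum_Q \psi_Q$.
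\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Heegner}]
The form $f$ is a linear combination of forms $f_0$ as in Lemma \ref{lemma:real}. By that lemma and \eqref{eq:WF}, we have $[f] \in W_{2k} \cap F^k \cap \overline{F}^k$. By \eqref{eq:graph} and \eqref{eq:resQ}, the residues of $[f]$ are, up to a common factor, the classes of the parts of $\sum \lambda(d, \mu) Z(d, \mu)$ in the individual fibers.

Apply Theorem \ref{thm:Du} and Lemma \ref{lemma:support} with $T$ a point and $e = k-1$, and then apply $\varepsilon$. We obtain a class $\beta \in H^1(Y_\circ, \Vb_r)_\Cb$ in $W_{2k} \cap F^k \cap \overline{F}^k$ that has the same residues as $[f]$ and is supported in dimension $k$. By \eqref{eq:par}, the difference $[f] - \beta$ is parabolic. Since $H^1_{\mathrm{par}}$ is pure of weight $2k-1$, it meets $F^k \cap \overline{F}^k$ trivially. Hence $[f] = \beta$, and $f$ has coniveau at least $k-1$. Prop.\ \ref{prop:criterion} finishes the proof.
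\end{proof}

\subsection{Small Weights.}
For $1 \le n \le 10$, the Chow ring of the moduli stack $\Mc_{1, n}$ is spanned by the fundamental class \cite{Belorousski}, and $\CH^*(T) \otimes \CH^*(\Mc_{1,n}) \to \CH^*(T \times \Mc_{1,n})$ is surjective for every variety $T$ \cite{CL}. This has the following consequence.

\begin{prop}
\label{prop:small}
Suppose $N = 1$, $2k \le 10$ and $f$ satisfies $(*)_\ell$. Then $f$ has coniveau at least $\ell$.
\end{prop}

\begin{proof}
Let $G := \SL_2(\Zb/M\Zb)$. We first claim that $\varepsilon \CH^*(T \times \Ec^r)^G = 0$ for every $T$. The stack $[\Ec^r/G]$ parametrizes elliptic curves with points $z_1, \dots, z_r$. Stratify it by the coincidences among $0, z_1, \dots, z_r$. The strata are copies of $\Mc_{1,n}$ with $n \le r + 1 \le 9$. So $\CH^*(T \times \Ec^r)^G$ is spanned by products of cycles on $T$ with closures of strata. If $z_1 = z_h$ on a stratum for some $h \ne 1$, then its closure is preserved by a transposition. Otherwise it is preserved by $z_1 \mapsto -z_1$. In both cases $\varepsilon$ kills it, which proves the claim.

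Now let $\tau_Q$ be a pole with $R_f(\tau_Q) = Q^\ell R' \ne 0$, and put
$$
T := C_Q^\ell \times E_{\tau_Q}^{r - 2\ell} \subset E^r_{\tau_Q}.
$$
This variety has dimension $r - \ell$, and we view $R'$ as a class in $H^{r-2\ell}(T)$. Apply $\varepsilon$ to the sum of the $G$-translates of the graph of $T \to \Ec^r$. By the claim, the resulting cycle is rationally trivial. Lemma \ref{lemma:support} gives a class $\xi \in W_{2r+2} H^{2r+1}(T \times \Ec^r_\circ)$ supported in dimension $r - \ell + 1$. Push $R' \cup \xi$ forward to $\Ec^r_\circ$, apply $\varepsilon$, and average over $G$. We get a $G$-invariant class in $W_{2k} H^1(Y_\circ, \Vb_r)_\Cb$ supported in codimension $\ell$. By \eqref{eq:graph} and the $G$-invariance of $[f]$, a suitable multiple of it has the same residues as $[f]$ on the orbit of $\tau_Q$, and no other residues.

Subtract these multiples from $[f]$, one for each orbit of poles with non-zero residue. By \eqref{eq:par}, what remains is a $G$-invariant parabolic class. It vanishes because $\SL_2(\Zb)$ has no cusp form of weight $2k \le 10$.
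\end{proof}

\subsection{The Converse.}
We say that a mixed Hodge structure, or a variation, is \textit{effective} if all of its Hodge types $(p, q)$ satisfy $p, q \ge 0$. All variations below come from geometry. They are admissible, and the mixed Hodge structures on their cohomology and nearby cycles are functorial \cite{Saito}.

\begin{lemma}
\label{lemma:cyclic}
Let $H$ be such a variation on a smooth curve $S$, with connected algebraic monodromy group. Let $\gamma$ be a rational flat section near a point at infinity, of type $(0,0)$ in the limit mixed Hodge structure. Then the local subsystem $V$ generated by $\gamma$ is a subvariation.
\end{lemma}

\begin{proof}
The Lie algebra $\mathfrak{g}$ of the monodromy group is normalized by the generic Mumford--Tate group \cite{Andre}, so it is a subvariation of $\mathrm{End}(H)$. In the limit, $V = U(\mathfrak{g})\gamma$ is therefore a mixed Hodge substructure. The monodromy of $\det V$ preserves a lattice and is connected, hence trivial. So $\det V$ is spanned by a global flat section $\sigma$ of an exterior power of $H$, and $\sigma$ is a Hodge class in the limit. The global flat sections form a mixed Hodge structure that embeds in the limit and in each fiber. Thus $\sigma$ is a Hodge class everywhere, and $V = \{v : v \wedge \sigma = 0\}$ is a subvariation.
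\end{proof}

\begin{prop}
\label{prop:converse}
If $P_\ell(f)$ is a diagonal, then $f$ satisfies $(*)_\ell$.
\end{prop}

\begin{proof}
We can assume $f \ne 0$. Put $m := \ell - 1$ and $n := r - m$. If $P_\ell(f)$ is the diagonal of $A/B$ in the variables $x_0, \dots, x_\nu$, then
\begin{equation}
\label{eq:period}
P_\ell(f) = \frac{1}{(2\pi i)^\nu} \int_{\gamma} \frac{A}{B} \frac{dx_1}{x_1} \cdots \frac{dx_\nu}{x_\nu},
\end{equation}
where $\gamma$ is a small torus in $U_t := \{x_0 \cdots x_\nu = t,\ B \ne 0\}$. Choose a smooth affine curve $S$ with a dominant map to $Y_\circ$, and a point at infinity of $S$ over the cusp $\infty$. After shrinking $S$ and passing to a finite cover, the groups $H^\nu(U_t, \Qb)^\vee(-\nu)$ form a variation $H$ on $S$, the form $\omega$ is defined on $S$, and $H \oplus \Vb_1$ has connected monodromy group and unipotent local monodromies.

The variation $H$ is effective since $\dim U_t = \nu$. The section $\gamma$ has type $(0,0)$ in the limit, because it is the restriction map to the top cohomology $\Qb(-\nu)$ of the Milnor fiber of $x_0 \cdots x_\nu$ at the origin. The class in $\Vb_1$ dual to $\alpha$, which we again denote by $\alpha$, also has type $(0,0)$ in the limit. By Lemma \ref{lemma:cyclic}, the pair $(\gamma, \alpha^n)$ generates a subvariation $V \subset H \oplus \Vb_n$. As $\Vb_n$ is irreducible, we get an exact sequence of effective variations
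\begin{equation}
\label{eq:V}
0 \to V_0 \to V \to \Vb_n \to 0.
\end{equation}

Contraction makes $\Vb_r(n)$ a direct summand of $\Hom(\Vb_n, \Vb_m)$. Let $I$ be a multivalued primitive of the $\Vb_r$-valued form $f(\tau)(X - \tau)^r d\tau$. Let $\Sc$ be the local system of the functions $\langle I(v) + v', \omega^m \rangle$, where $v$ and $v'$ are flat sections of $\Vb_{n, \Cb}$ and $\Vb_{m, \Cb}$. Explicitly, these are the functions
$$
\varpi^m \left( \int^\tau f(w) A_1(w) (\tau - w)^m dw + A_2(\tau) \right), \qquad \deg A_1 \le n, \ \deg A_2 \le m.
$$
Such a function determines $A_1$ and $A_2$, as one sees by dividing by $\varpi^m$ and differentiating $m+1$ times. So $\Sc$ is the extension of $\Vb_{n, \Cb}$ by $\Vb_{m, \Cb}$ whose class is the pullback of $[f]$ to $S$.

Integrating the form in \eqref{eq:period} is a monodromy equivariant map from $V_\Cb$ to germs of functions. It sends the generator $(\gamma, \alpha^n)$ to $P_\ell(f)$, which is an element of $\Sc$ over a non-zero multiple of $\alpha^n$. Up to a scalar, it is thus a morphism of extensions $V_\Cb \to \Sc$. Hence $[f]$ lies in the complexified image of the connecting map
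$$
L := H^0(S, \Hom(V_0, \Vb_m)) \to H^1(S, \Hom(\Vb_n, \Vb_m))
$$
of \eqref{eq:V}, which is a morphism of mixed Hodge structures.

The evaluation map $V_0 \to L^\vee \otimes \Vb_m$ is surjective because $\Vb_m$ is absolutely irreducible. Since $V_0$ is effective and $\Vb_m$ contains the types $(m, 0)$ and $(0, m)$, it follows that $L^\vee$ is effective. Therefore $[f]$ lies in a substructure of $H^1(S, \Vb_r)$ whose types satisfy $p, q \le n$. By \eqref{eq:Gysin} for $S$, each $R_f(\tau_0)$ then lies in a Hodge substructure of $\Sym^r H^1(E_{\tau_0})$ with $p, q \le n - 1 = r - \ell$.

If $E_{\tau_0}$ has no complex multiplication, then $\Sym^r H^1(E_{\tau_0})$ is irreducible and this substructure is zero. Otherwise $\tau_0 = \tau_Q$, and $R_f(\tau_0)$ is a combination of the polynomials $(X - \tau_Q)^p (X - \overline{\tau}_Q)^q$ with $p + q = r$ and $p, q \ge \ell$. All of them are divisible by $Q^\ell$.
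\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:iff}]
The first two claims follow from Propositions \ref{prop:criterion}, \ref{prop:small} and \ref{prop:converse}. Each form in \eqref{eq:PZ} has a single orbit of poles, represented by $\tau_0 = i$ for the second and by $\tau_0 = e^{2\pi i/3}$ for the others. The polynomial $R_f(\tau_0)$ is invariant under the stabilizer of $\tau_0$ in $\SL_2(\Zb)$. A generator of the stabilizer multiplies $(X - \tau_0)^p (X - \overline{\tau}_0)^q$ by $\zeta^{p-q}$, where $\zeta$ is a root of unity of order $4$, resp.\ $6$. This order exceeds $r$ in each case. So $R_f(\tau_0)$ is a multiple of $Q^{k-1}$, and $(*)_{k-1}$ holds.
\end{proof}

\subsection{Examples.}
Take $N = 6$, $k = 2$, $D = -23$, $\rho = 1$, and let $\lambda(1, \mu) := \left(\frac{12}{\mu}\right)$ be the only non-zero values of $\lambda$. For $g = (g_\mu) \in S_{5/2}$, the quotient of $\sum_\mu \left(\frac{12}{\mu}\right) g_\mu$ by the Dedekind eta function is a holomorphic modular form of weight 2 on $\SL_2(\Zb)$, hence zero. So $\lambda$ is a relation. The Fourier expansion of the corresponding $f$ is expressed through the partition function $p(n)$ in \cite[Proposition 1.7]{LS}. By Theorem \ref{thm:Heegner}, the series
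$$
\sum_{n \ge 1} q^n \sum_{m \mid n} \left(\frac{-23}{n/m}\right) \left(\frac{12}{m}\right) m^2\, p\left(\frac{23m^2 + 1}{24}\right)
$$
becomes a diagonal when it is expanded in $1/j$.

We close with the first terms of the diagonals in \eqref{eq:PZ}. Here $\varpi^2 = \sum_{n \ge 0} \frac{(6n)!}{(3n)!\, n!^3} t^n$.
\begin{align*}
P_1(\Delta/E_4^2) &= \int_0^t \frac{\varpi^2 \, dt}{(1 - 1728t)^{1/2}} = t + 492t^2 + 435528t^3 + O(t^4), \\
P_1(E_4\Delta/E_6^2) &= \int_0^t \frac{\varpi^2 \, dt}{(1 - 1728t)^{3/2}} = t + 1356t^2 + 1997640t^3 + O(t^4), \\
P_1(E_6\Delta/E_4^3) &= \int_0^t \varpi^4 \, dt = t + 120t^2 + 60240t^3 + O(t^4), \\
P_2(E_6\Delta/E_4^3) &= t + 492t^2 + 431308t^3 + O(t^4).
\end{align*}

\begin{thebibliography}{99}

\bibitem{AKM} Y. Abdelaziz, C. Koutschan, and J.-M. Maillard, \emph{On Christol's conjecture}, J. Phys. A \textbf{53} (2020), 205201.

\bibitem{ABS} C. Alfes, J. H. Bruinier, and M. Schwagenscheidt, \emph{Harmonic weak Maass forms and periods II}, Math. Ann. (2025).

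\bibitem{Andre} Y. Andr\'e, \emph{Mumford--Tate groups of mixed Hodge structures and the theorem of the fixed part}, Compositio Math. \textbf{82} (1992), 1--24.

\bibitem{Belorousski} P. Belorousski, \emph{Chow rings of moduli spaces of pointed elliptic curves}, Ph.D. thesis, University of Chicago, 1998.

\bibitem{Bloch} S. Bloch, \emph{The moving lemma for higher Chow groups}, J. Algebraic Geom. \textbf{3} (1994), 537--568.

\bibitem{BS} S. Bloch and V. Srinivas, \emph{Remarks on correspondences and algebraic cycles}, Amer. J. Math. \textbf{105} (1983), 1235--1253.

\bibitem{BDM} K. B\"onisch, C. Duhr, and S. Maggio, \emph{Some conjectures around magnetic modular forms}, arXiv:2404.04085.

\bibitem{BBCHM} A. Bostan, S. Boukraa, G. Christol, S. Hassani, and J.-M. Maillard, \emph{Ising $n$-fold integrals as diagonals of rational functions and integrality of series expansions}, J. Phys. A \textbf{46} (2013), 185202.

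\bibitem{BY} A. Bostan and S. Yurkevich, \emph{On a class of hypergeometric diagonals}, Proc. Amer. Math. Soc. \textbf{150} (2022), 1071--1087.

\bibitem{BZ} D. Broadhurst and W. Zudilin, \emph{A magnetic double integral}, J. Aust. Math. Soc. \textbf{107} (2019), 9--25.

\bibitem{BF} F. Brown and T. J. Fonseca, \emph{Single-valued periods of meromorphic modular forms and a motivic interpretation of the Gross--Zagier conjecture}, preprint, 2025.

\bibitem{CL} S. Canning and H. Larson, \emph{On the Chow and cohomology rings of moduli spaces of stable curves}, arXiv:2208.02357.

\bibitem{Christol85} G. Christol, \emph{Diagonales de fractions rationnelles et \'equations de Picard--Fuchs}, Groupe de travail d'analyse ultram\'etrique \textbf{12} (1984/85), exp. 13.

\bibitem{Christol90} G. Christol, \emph{Globally bounded solutions of differential equations}, Analytic number theory (Tokyo, 1988), Lecture Notes in Math., vol. 1434, Springer, 1990, pp. 45--64.

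\bibitem{HodgeII} P. Deligne, \emph{Th\'eorie de Hodge II}, Publ. Math. IH\'ES \textbf{40} (1971), 5--57.

\bibitem{Deligne84} P. Deligne, \emph{Int\'egration sur un cycle \'evanescent}, Invent. Math. \textbf{76} (1984), 129--143.

\bibitem{DL} J. Denef and L. Lipshitz, \emph{Algebraic power series and diagonals}, J. Number Theory \textbf{26} (1987), 46--67.

\bibitem{Du} T. Du, \emph{Modularity of Heegner cycles and arithmetic inner products on Kuga--Sato varieties}, arXiv:2611.31153.

\bibitem{GKZ} B. Gross, W. Kohnen, and D. Zagier, \emph{Heegner points and derivatives of $L$-series. II}, Math. Ann. \textbf{278} (1987), 497--562.

\bibitem{HK} A. Harder and J. Kramer-Miller, \emph{On the diagonal and Hadamard grades of hypergeometric functions}, preprint, 2025.

\bibitem{Jannsen} U. Jannsen, \emph{Mixed motives and algebraic $K$-theory}, Lecture Notes in Math., vol. 1400, Springer, 1990.

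\bibitem{LS} S. L\"obrich and M. Schwagenscheidt, \emph{Arithmetic properties of meromorphic modular forms}, Adv. Math. \textbf{401} (2022).

\bibitem{Mellit} A. Mellit, \emph{Higher Green's functions for modular forms}, arXiv:0804.3184.

\bibitem{PZ} V. Pa\c{s}ol and W. Zudilin, \emph{Magnetic (quasi-)modular forms}, Nagoya Math. J. \textbf{248} (2022), 849--864.

\bibitem{Saito} M. Saito, \emph{Mixed Hodge modules}, Publ. Res. Inst. Math. Sci. \textbf{26} (1990), 221--333.

\bibitem{Scholl} A. J. Scholl, \emph{Motives for modular forms}, Invent. Math. \textbf{100} (1990), 419--430.

\bibitem{Zhang} P. Zhang, \emph{Elliptic curves and Fourier coefficients of meromorphic modular forms}, arXiv:2510.23200.

\bibitem{Zucker} S. Zucker, \emph{Hodge theory with degenerating coefficients: $L_2$ cohomology in the Poincar\'e metric}, Ann. of Math. \textbf{109} (1979), 415--476.

\end{thebibliography}
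\end{document}
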